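# A short proof that a burnt cake can be divided without envy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segal-Halevi proved that three agents can divide a cake into connected pieces without envy, even if they sometimes prefer to receive nothing. We prove this in under a page, using only Hall's theorem and the argument of a complex number. We then give a short new proof of the extension by Avvakumov and Karasev to any prime-power number $n$ of agents. It counts the solutions of one equation in the $2^n$ orthants of $\mathbb R^n$.

## 1. The theorem and earlier proofs

Let $[n]=\{1,\dots,n\}$, and let
$$\Delta=\{x\in\mathbb R^n: x\ge 0,\ x_1+\dots+x_n=1\}$$
be the simplex with vertices $e_1,\dots,e_n$ and centre $c=(1/n,\dots,1/n)$. A point $x\in\Delta$ cuts the cake $[0,1]$ into consecutive intervals $X_1,\dots,X_n$ of lengths $x_1,\dots,x_n$. Endpoints are ignored, so a piece of length zero is empty. Write $\operatorname{supp}x=\{j:x_j>0\}$.

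A permutation $\sigma$ of $[n]$ acts on vectors by $(\sigma y)_{\sigma(j)}=y_j$. Call $\sigma$ a *shuffle of $x$* if it is increasing on $\operatorname{supp}x$. A shuffle only moves the empty pieces to other places in the list. Thus $x$ and $\sigma x$ have the same set of pieces, and piece $j$ of $x$ is piece $\sigma(j)$ of $\sigma x$.

At each $x$, agent $i$ prefers a nonempty set $P_i(x)\subseteq[n]$ of pieces. We assume only:

* **(P1)** Each set $\{x\in\Delta: j\in P_i(x)\}$ is closed.
* **(P2)** $P_i(\sigma x)=\sigma(P_i(x))$ for every shuffle $\sigma$ of $x$.

This covers the *selective agents* of Segal-Halevi [9], his most general model. There agent $i$ selects a nonempty subset $s_i(X)$ of the set of pieces $X$, and we put $P_i(x)=\{j:X_j\in s_i(X)\}$. Condition (P1) is his continuity assumption, and (P2) holds because $s_i$ depends only on the set of pieces. Agents who maximize the integral of a density of arbitrary sign are a special case.

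**Theorem.** *Let $n=3$ or, more generally, let $n$ be a prime power. If $n$ agents satisfy (P1) and (P2), then a connected envy-free division exists. That is, there are $x\in\Delta$ and a permutation $\pi$ of $[n]$ such that $\pi(i)\in P_i(x)$ for all $i$.*

### Earlier proofs

For agents who never prefer an empty piece, existence for every $n$ is due to Stromquist [10] and Woodall [12]. Su [11] gave a proof by Sperner's lemma and also treated chores. For general preferences, the known proofs are as follows.

* **Segal-Halevi [9]** proved the case $n=3$, the main theorem of his paper. He constructs a symmetric assignment of triangulation vertices to agents and proves a degree lemma for labelings. He then distinguishes two cases at the corners, one of which requires summing over eight labelings.
* **Meunier and Zerbib [5]** proved it for $n$ prime and for $n=4$. They use the same kind of assignment, a determinant version of Sperner's lemma, a symmetrically triangulated collar, and an analysis of denominators. A later version of [9] sketches another argument for primes.
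* **Avvakumov and Karasev [1]** proved it for prime powers and gave counterexamples for all other $n>1$. They follow a degree through a symmetric homotopy. This needs an equivariant general-position lemma and "partial degrees" defined by integrating differential forms.
* **Panina and Živaljević [7]** derived the prime-power case from the connectivity of chessboard complexes and the Borsuk–Ulam-type theorems of Dold and Volovikov.

### What is new

The statement of the theorem is known, and our contribution is its proof. Call a map $f:\Delta\to\Delta$ *consistent* if it is continuous and $f(\sigma x)=\sigma f(x)$ for every $x$ and every shuffle $\sigma$ of $x$. As in [1], we use Gale's averaging argument [4] to reduce the theorem to the following statement, which is Theorem 4.1 of [1].

**Lemma.** *If $n$ is a prime power, every consistent map takes the value $c$.*

We prove both the reduction and the Lemma in full, and use no result of [1, 5, 7, 9].

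1. **Sections 2 and 3 are a complete proof of Segal-Halevi's theorem.** We keep his observation that the three sides of the triangle contribute equally to a winding number. The assignment of vertices to agents, the degree lemma, the sum over labelings and the case distinction are no longer needed.
2. **Section 4 proves the Lemma for all prime powers** by an orthant count that, to my knowledge, is new. It uses only the basic properties of the Brouwer degree. It needs no general-position argument and no equivariant topology.

An optional appendix carries out the orthant count without degree theory. With it, the proof for all prime powers needs only linear algebra, compactness and Hall's theorem.

## 2. The Lemma implies the Theorem

Fix $\delta>0$. Take a triangulation of $\Delta$ into simplices of diameter less than $\delta$ that is *symmetric*, meaning invariant under permutations of the coordinates. For $n=3$ the usual grid of equilateral triangles will do. In general, take an iterated barycentric subdivision.

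At each vertex $v$, let $w_i(v)\in\Delta$ be the uniform probability vector on $P_i(v)$. Extend $w_i$ affinely over each simplex.

The map $w_i$ is consistent. Indeed, write $x=\sum t_v v$ as a convex combination of the vertices of one simplex, with all $t_v>0$. Then $\operatorname{supp}v\subseteq\operatorname{supp}x$, so a shuffle $\sigma$ of $x$ is a shuffle of each $v$. By symmetry and (P2),
$$w_i(\sigma x)=\sum t_v\,w_i(\sigma v)=\sum t_v\,\sigma w_i(v)=\sigma w_i(x).$$

The average $f=(w_1+\dots+w_n)/n$ is therefore consistent, and the Lemma gives a point $x$ with $f(x)=c$. The nonnegative matrix with rows $w_1(x),\dots,w_n(x)$ then has all row and column sums equal to $1$. Any $k$ rows have total sum $k$, so their positive entries meet at least $k$ columns. By Hall's marriage theorem, there is a permutation $\pi$ with $w_i(x)_{\pi(i)}>0$ for all $i$. Hence each agent $i$ prefers piece $\pi(i)$ at some vertex within distance $\delta$ of $x$.

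Let $\delta\to0$ along a sequence for which $\pi$ is constant and $x$ converges, say to $x^*$. By (P1), $\pi(i)\in P_i(x^*)$ for all $i$. ∎

## 3. Proof of the Lemma for three agents

Suppose that $f$ misses $c$, and let $\omega=\exp(2\pi\mathrm i/3)$. Then
$$F=f_1+\omega f_2+\omega^2f_3$$
has no zero. Since $\Delta$ is convex, $F$ has a continuous argument $\theta:\Delta\to\mathbb R$.

For $0\le t\le1$, write $f(t,1-t,0)=(L,R,E)$, the weights of the left, right and empty pieces. Consistency gives $f(0,t,1-t)=(E,L,R)$ and $f(t,0,1-t)=(L,E,R)$. Therefore
$$F(0,t,1-t)=\omega\,F(t,1-t,0),\qquad F(t,0,1-t)=\overline{F(t,1-t,0)}. \tag{1}$$

Put $\alpha=\theta(e_2)-\theta(e_1)$, and let $t$ run from $1$ to $0$ in (1). Rotating a curve preserves its change of argument, and conjugating it reverses the sign. So
$$\theta(e_3)-\theta(e_2)=\alpha,\qquad \theta(e_3)-\theta(e_1)=-\alpha .$$
Thus $\alpha+\alpha=-\alpha$, and $\alpha=0$. But (1) at $t=1$ says that $F(e_2)=\omega F(e_1)$, so $\alpha\equiv2\pi/3\pmod{2\pi}$. This is a contradiction. ∎

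This completes the proof of Segal-Halevi's theorem.

## 4. Proof of the Lemma for all prime powers

The idea is easiest to see for $n=3$. Regard $\Delta$ as one face of the octahedron $|y_1|+|y_2|+|y_3|=1$. We extend $f$ to all $1+3+3+1$ faces and count the preimages of $c$ with signs. The total is zero. The face opposite $\Delta$ contributes $\pm1$, and each group of three faces contributes a multiple of $3$. So $\Delta$ must contribute something.

We recall the tool used for counting [2, Chapter 1]. Let $U\subset\mathbb R^n$ be bounded and open, let $G:\overline U\to\mathbb R^n$ be continuous, and let $z\notin G(\partial U)$. The Brouwer degree $\deg(G,U,z)$ is an integer with these standard properties.

* **(D1)** It is $0$ if $z\notin G(U)$. It is $\operatorname{sign}\det G$ if $G$ is linear and invertible and $z\in G(U)$.
* **(D2)** It is constant as $z$ moves along a path avoiding $G(\partial U)$.
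* **(D3)** It equals $\sum_k\deg(G,U_k,z)$ if $U_1,\dots,U_m$ are disjoint open subsets of $U$ that cover $G^{-1}(z)$.
* **(D4)** It is independent of coordinates: $\deg(AGA^{-1},AU,Az)=\deg(G,U,z)$ for invertible linear $A$.

*Proof.* Let $n$ be a power of the prime $p$, and suppose that $f$ misses $c$. Extend $f$ to the nonnegative orthant by $f(tx)=tf(x)$ for $t\ge0$. It is still continuous and commutes with shuffles. For $y\in\mathbb R^n$, let $y^+=\max(y,0)$ and $y^-=\max(-y,0)$ coordinatewise, and let $\|y\|=\sum_j|y_j|$. Define
$$G(y)=f(y^+)+y^- .$$
Then $G(y)\ge0$ and $\|G(y)\|=\|y\|$.

**The total count is zero.** Let $B=\{y:\|y\|<2\}$. The segment from $c$ to $-c$ avoids $G(\partial B)$, and $-c$ is not a value of $G$. By (D1) and (D2), $\deg(G,B,c)=0$.

**No solution of $G(y)=c$ has a zero coordinate.** A solution has $\|y\|=1$ and is not in $\Delta$, so $y_k<0$ for some $k$. Suppose that $y_j=0$. The transposition of $j$ and $k$ is a shuffle of $y^+$ that fixes $y^+$. Hence $f_j(y^+)=f_k(y^+)$, and so $G_k(y)-G_j(y)=-y_k>0$. This contradicts $G(y)=c$.

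The solutions therefore lie in the disjoint open sets
$$B_S=\{y\in B:\ y_j>0\text{ for }j\in S,\ \ y_j<0\text{ for }j\notin S\},\qquad S\subseteq[n].$$
By (D3), the integers $d_S=\deg(G,B_S,c)$ sum to zero. We have $d_{[n]}=0$ because $f$ misses $c$. We have $d_\varnothing=(-1)^n$ because $G(y)=-y$ on $B_\varnothing$.

**The number $d_S$ depends only on $|S|$.** If $|S|=|S'|$, choose a permutation $\sigma$ that maps $S$ increasingly onto $S'$. For $y\in\overline{B_S}$ it is a shuffle of $y^+$, so $G(\sigma y)=\sigma G(y)$. Also $\sigma B_S=B_{S'}$ and $\sigma c=c$. By (D4), $d_S=d_{S'}$.

Writing $d_k$ for the common value when $|S|=k$, we obtain
$$0=(-1)^n+\sum_{k=1}^{n-1}\binom nk d_k. \tag{2}$$
Every binomial coefficient in (2) is divisible by $p$, since $(1+X)^n\equiv1+X^n\pmod p$. This is a contradiction. ∎

The map $G$ is modelled on the usual reformulation of complementarity problems in terms of $y^+$ and $y^-$. The binomial coefficients also appear in [1], where they count the boundary points that describe the same partition. The work there lies in comparing local degrees at those points, because consistency holds along faces and not on whole neighbourhoods. Here each face is thickened to an open orthant. On that orthant the symmetry is an ordinary change of coordinates.

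## Appendix. The orthant count without degree theory

This appendix can replace Section 4. Its ingredients are classical: artificial vertices as in Scarf [8], and the oriented door count for Sperner's lemma (see Musin [6]). Step 1 is a signed form of the generalized Sperner lemma for unrestricted labelings (see Freund [3]).

Suppose that $f$ misses $c$. Let $M(x)$ be the set of indices of the largest coordinates of $f(x)$. Then $M(\sigma x)=\sigma(M(x))$ for every shuffle $\sigma$ of $x$. The $n$ closed sets $\{x:j\in M(x)\}$ have no common point. By compactness, a sufficiently fine symmetric triangulation $T$ of $\Delta$ satisfies
$$\bigcup_{v\in\tau}M(v)\ne[n]\quad\text{for every simplex }\tau\text{ of }T. \tag{3}$$
Here we identify a simplex with its vertex set and allow the empty simplex.

Label each vertex $v$ of $T$ by $\min M(v)$. Add new vertices $-e_1,\dots,-e_n$, and label $-e_j$ by $j$. Put $\Delta_S=\{x\in\Delta:\operatorname{supp}x\subseteq S\}$. A *room of type $S$* is a set
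$$\tau\cup\{-e_j:j\notin S\},$$
where $\tau$ is a simplex of $T$ in $\Delta_S$ with $|S|$ vertices. Every room is a basis of $\mathbb R^n$.

A room is *full* if it carries all $n$ labels. Its *sign* is then the sign of $\det(v_1,\dots,v_n)$, where $v_j$ is its vertex labelled $j$. Now let $d_S$ denote the sum of the signs of the full rooms of type $S$. Clearly $d_\varnothing=(-1)^n$, and $d_{[n]}=0$ by (3). The next two steps therefore give (2), and with it the same contradiction.

**Step 1: $\sum_S d_S=0$.** A *door* is a subset $\{v_1,\dots,v_{n-1}\}$ of a room in which $v_j$ has label $j$. If $u$ is the remaining vertex of the room, give the pair (door, room) the sign of $\det(v_1,\dots,v_{n-1},u)$. We sum these signs in two ways.

A full room has one door and contributes its own sign. Any other room with a door has exactly two doors, since $u$ repeats the label of one $v_j$. The two determinants differ by exchanging $u$ and $v_j$, so their signs cancel. The total is thus $\sum_S d_S$.

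On the other hand, every door lies in exactly two rooms, on opposite sides of the hyperplane it spans. To see this, write the door as $\tau\cup\{-e_j:j\notin S\}$, where $\tau\subseteq\Delta_S$ has $|S|-1$ vertices.

* If $\tau$ lies in no $\Delta_{S\setminus\{k\}}$ with $k\in S$, the two rooms come from the two simplices on either side of $\tau$ in $\Delta_S$.
* Otherwise $\tau\subseteq\Delta_{S\setminus\{k\}}$ for a unique $k\in S$, and the door spans the hyperplane $y_k=0$. One room adds a vertex $u\in\Delta_S$ with $u_k>0$, and the other adds $-e_k$.

So each door contributes $0$, and the total is $0$.

**Step 2: $d_S$ depends only on $|S|$.** In a full room of type $S$, the simplex $\tau$ carries exactly the labels in $S$. Let $v\in\tau$. If $M(v)$ contained one index outside $\operatorname{supp}v$, then by consistency it would contain all such indices. It would then contain $[n]\setminus S$, contrary to (3). Hence $M(v)\subseteq S$.

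Let $\sigma$ be a permutation that maps $S$ increasingly onto $S'$. For $v\in\tau$, the label of $\sigma v$ is $\min\sigma(M(v))=\sigma(\min M(v))$. Also $\sigma(-e_j)$ has label $\sigma(j)$. So $\sigma$ maps full rooms of type $S$ to full rooms of type $S'$. It preserves their signs, because it permutes the rows and the columns of $(v_1,\dots,v_n)$ in the same way. The same argument applies to $\sigma^{-1}$, so this map is a bijection and $d_S=d_{S'}$. ∎

## References

1. S. Avvakumov and R. Karasev, Envy-free division using mapping degree, *Mathematika* 67 (2021), 36–53. arXiv:1907.11183.
2. K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
3. R. M. Freund, Variable dimension complexes, Part II: A unified approach to some combinatorial lemmas in topology, *Math. Oper. Res.* 9 (1984), 498–509.
4. D. Gale, Equilibrium in a discrete exchange economy with money, *Internat. J. Game Theory* 13 (1984), 61–64.
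5. F. Meunier and S. Zerbib, Envy-free cake division without assuming the players prefer nonempty pieces, *Israel J. Math.* 234 (2019), 907–925. arXiv:1804.00449.
6. O. R. Musin, Around Sperner's lemma, arXiv:1405.7513.
7. G. Panina and R. Živaljević, Envy-free division via configuration spaces, arXiv:2102.06886.
8. H. Scarf, The approximation of fixed points of a continuous mapping, *SIAM J. Appl. Math.* 15 (1967), 1328–1343.
9. E. Segal-Halevi, Fairly dividing a cake after some parts were burnt in the oven, *Proc. AAMAS 2018*. Full version: arXiv:1704.00726.
10. W. Stromquist, How to cut a cake fairly, *Amer. Math. Monthly* 87 (1980), 640–644.
11. F. E. Su, Rental harmony: Sperner's lemma in fair division, *Amer. Math. Monthly* 106 (1999), 930–942.
12. D. R. Woodall, Dividing a cake fairly, *J. Math. Anal. Appl.* 78 (1980), 233–247.
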